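\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{High-girth cubic graphs are totally 4-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\leftline{{\bf Keywords:} total coloring, cubic graphs, girth, Local Lemma}
\leftline{{\bf MSC:} 05C15}

\begin{abstract}
We prove that every graph of maximum degree 3 and sufficiently large girth has
total chromatic number 4. Equivalently, a cubic graph of large girth has a
proper 4-edge-coloring in which adjacent vertices miss different colors.

This settles the large-girth form of a question of Brinkmann, Preissmann and
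Sasaki on cubic graphs of Type~2. Kaiser, King and Kr\'al' had proved that the
\emph{fractional} total chromatic number of such graphs is 4. The proof builds
a random coloring with few errors, and removes the errors by recoloring inside
trees, using the recursively computed menus of DeVos and \v S\'amal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are simple and, except for the infinite cubic tree~$T$, finite.
A graph is \emph{subcubic} if no degree exceeds 3. We write $[k]$ for
$\{1,\dots,k\}$. A \emph{total $k$-coloring} of $G$ is a map
$V(G)\cup E(G)\to[k]$ that takes different values on any two adjacent vertices,
on any two adjacent edges, and on each edge and either of its ends. The least
such $k$ is the \emph{total chromatic number} $\chi''(G)$.

A graph of maximum degree $\Delta$ needs at least $\Delta+1$ colors, and
Behzad~\cite{Be} and Vizing~\cite{Vi} conjectured that $\Delta+2$ are enough.
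For $\Delta=3$ this was proved by Rosenfeld~\cite{Ro} and
Vijayaditya~\cite{Vij}. So a cubic graph has $\chi''=4$ (\emph{Type~1}) or
$\chi''=5$ (\emph{Type~2}). It is NP-hard to tell which~\cite{SA}, and one
therefore looks for sufficient conditions.

The graphs $K_4$ and $K_{3,3}$ are of Type~2, and every known Type~2 cubic graph
contains a triangle or a 4-cycle. Cavicchioli et al.~\cite{CMRS} asked for a
Type~2 snark of girth at least~5. Brinkmann, Preissmann and Sasaki~\cite{BPS}
constructed Type~2 snarks of girth~4, and asked whether any Type~2 cubic graph
has girth at least~5. Their computer search found none with at most 32 vertices.
Even the following form of their question has remained open.

\begin{problem}[see \cite{BPS}]\label{prob}
Is there an integer $g$ such that all cubic graphs of girth at least $g$ are of
Type~1?
\end{problem}

For edge-colorings the corresponding answer is negative, since
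Kochol~\cite{Ko} found snarks of arbitrarily large girth. The closest results
in the positive direction concern the fractional relaxation $\chi''_f$ of
$\chi''$, and were prompted by a conjecture of Reed:
\begin{itemize}
\item $\chi''_f(G)=\Delta+1$ if the girth is large and $\Delta$ is 3 or an even
number at least~4 (Kaiser, King and Kr\'al'~\cite{KKK});
\item $\chi''_f(G)\le\Delta+1+o(1)$ for each fixed $\Delta$, as the girth tends
to infinity (Kardo\v s, Kr\'al' and Sereni~\cite{KKS}).
\end{itemize}
We answer Problem~\ref{prob} in the affirmative.

\begin{theorem}\label{main}
There is an integer $g$ such that every subcubic graph of girth at least $g$ has
a total 4-coloring.
\end{theorem}

In a total 4-coloring of a cubic graph, each vertex has the one color missing
from its edges. Hence the theorem also says that cubic graphs of large girth
have adjacent-vertex-distinguishing chromatic index~4. It implies the case
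$\Delta=3$ of the theorem of~\cite{KKK}, and it shows that Type~2 snarks have
bounded girth.

The method comes from the proof by DeVos and \v S\'amal~\cite{DS} that cubic
graphs of girth at least 17 map to the Clebsch graph. They improve an imperfect
labeling by changes confined to a tree. The changes available in a branch of
the tree are summarized in a \emph{menu}, which is computed from the menus of
the two smaller branches. In their problem even the worst menus allow an
improvement. For total colorings the worst menus allow no change at all
(Remark~\ref{frozen}), so we construct a random coloring whose menus are
almost always large.

We have not computed a value of $g$, and the question for girth 5 remains open.
Our construction is also special to degree three, although we expect that the
result is not.

\begin{conjecture}
For every $\Delta\ge4$, graphs of maximum degree $\Delta$ and sufficiently large
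girth have total chromatic number $\Delta+1$.
\end{conjecture}

\section{The Proof}\label{sec:pf}

We first arrange that the graph is cubic and has a perfect matching. We use
Petersen's theorem in the form due to Sch\"onberger~\cite{Sch}: each edge of a
bridgeless cubic multigraph lies in a perfect matching.

\begin{lemma}\label{reduction}
If all cubic graphs of girth at least $g$ that have a perfect matching are
totally 4-colorable, then so are all subcubic graphs of girth at least~$g$.
\end{lemma}

\begin{proof}
A smallest counterexample $G$ is connected. Suppose it has a bridge $uv$.
Color the two components of $G-uv$, and permute the colors in each so that $u$
has color 1, $v$ has color 2, and no edge at $u$ or $v$ has color~3. Then $uv$
can take color~3. So $G$ is bridgeless and its degrees are 2 and~3. Let $t$ be
the number of vertices of degree~2. It suffices to embed $G$ in a cubic graph of
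girth at least $g$ with a perfect matching.

If $t=0$, take $G$ itself. If $t=1$, suppress the vertex $x$ of degree~2. The
result has a perfect matching avoiding the new edge, so $G-x$ has a perfect
matching. Take two copies of $G$ and join the two copies of~$x$.

If $t\ge2$, let $H$ be a $t$-regular bipartite graph of girth at least $g$, for
instance the bipartite double of a graph from~\cite{ES}. Such a graph has no
bridge. Replace each vertex of $H$ by a copy of $G$, attaching its $t$ edges to
the $t$ vertices of degree~2. The new graph is cubic and bridgeless, and its
girth is at least~$g$.
\end{proof}

\paragraph{Proof outline:}
We single out a class of total colorings of $T$ that is described by two
successive systems of linear equations modulo~2. If the equations on a sparse
random set of edges are dropped, both systems can be solved locally, and hence
also in a graph of large girth. This leaves a few errors. We enclose them in
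small trees, color each tree afresh, and adapt the branches around it. The
last step is possible because those branches have large menus.

\medskip
A \emph{state} at a vertex $v$ of a cubic graph is a bijection from the four
\emph{items} at $v$, namely $v$ and its three edges, to $[4]$. A
\emph{labeling} assigns a state to every vertex. An edge $vw$ is
\emph{satisfied} if the states at $v$ and $w$ give the same color to $vw$ and
different colors to $v$ and~$w$. A total 4-coloring is thus a labeling that
satisfies every edge.

For an edge $vw$ of a tree, the \emph{branch} $(w,v)$ is the component containing
$w$ after $vw$ is deleted. Its \emph{root} is $w$, and \emph{depth} is distance
from~$w$. Its \emph{offer} is the pair $(e,c)$ of colors that the state at $w$
gives to $vw$ and to $w$, in this order. A \emph{menu} is a set of ordered pairs
of distinct colors. For menus $M$ and $N$ put
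\begin{multline*}
M\circ N=\bigl\{(e,c): \text{there are $(e_1,c_1)\in M$ and $(e_2,c_2)\in N$}\\
\text{with $\{e,c,e_1,e_2\}=[4]$ and $c\notin\{c_1,c_2\}$}\bigr\}.
\end{multline*}
Given a labeling, let $M_0(w,v)$ consist of the offer of $(w,v)$, and let
\begin{equation}\label{eq:rec}
M_{r+1}(w,v)=M_r(w_1,w)\circ M_r(w_2,w),
\end{equation}
where $w_1,w_2$ are the other neighbors of~$w$. We use the same terms in graphs
whose girth is large compared with~$r$. Induction on $r$ gives the meaning of
these menus.

\begin{observation}\label{meaning}
A pair lies in $M_r(w,v)$ if and only if it can be made the offer of $(w,v)$ by
changing states at depth less than $r$, in such a way that all edges of the
branch down to depth $r$ are satisfied.
\end{observation}

A menu is \emph{rich} if for each color $e$ it contains $(e,c)$ for at least two
colors~$c$. If $M_r(w,v)$ is rich, then whatever state we put at $v$, the branch
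can be adapted so that $vw$ is satisfied.

Call a vertex $v$ \emph{$r$-bad} if the ball of radius $r+1$ around $v$ contains
an unsatisfied edge, or if $M_r(w,v)$ is not rich for some neighbor~$w$. Put
$d=6r+8$. An \emph{$(r,k)$-crowd} is a connected set of at most $2kd$ vertices
that contains $k$ $r$-bad vertices at pairwise distance more than $2r+2$.

\begin{proposition}\label{sparse}
There are integers $r,k\ge2$ such that every cubic graph with a perfect matching
and sufficiently large girth has a labeling with no $(r,k)$-crowd.
\end{proposition}

The proposition is proved in Section~\ref{sec:sparse}. We show first that it
implies the theorem. The merging procedure below is borrowed from bootstrap
percolation~\cite{AL}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduction} we may assume that $G$ is cubic and has a labeling as in
Proposition~\ref{sparse}. Let $Y$ be a maximal set of $r$-bad vertices at
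pairwise distance more than $2r+2$. Every $r$-bad vertex is then within distance
$2r+2$ of~$Y$.

We maintain a partition of $Y$ into parts $Y_i$, together with connected sets
$C_i\supseteq Y_i$ such that $|C_i|\le d(|Y_i|-1)+1$. Start with singletons.
While two of the sets $C_i$ are at distance at most $d$, merge their parts, and
replace the two sets by their union with a shortest path between them. This
preserves the bound. No part ever reaches size $k$: the first to do so would have
size less than $2k$, and its set $C_i$ would be a crowd. So we end with sets
$C_i$ of size at most $kd$, at pairwise distance more than~$d$.

Let $U_i$ and $W_i$ be the sets of vertices within distance $2r+3$ and $3r+4$ of
$C_i$, respectively. The sets $W_i$ are disjoint, and each induces a tree if the
girth is large. The ends of an unsatisfied edge are $r$-bad, so every such edge
lies inside some~$U_i$.

Choose new states on $U_i$, one vertex at a time, so that all edges of the tree
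$G[U_i]$ are satisfied. Let $vw$ be an edge with $v\in U_i$ and $w\notin U_i$.
The distance from $v$ to $Y$ is at least $2r+3$, so $v$ was not $r$-bad and
$M_r(w,v)$ is rich. Use Observation~\ref{meaning} to adapt the branch $(w,v)$ to
the new state at~$v$. Down to depth $r$, these branches lie in
$W_i\setminus U_i$ and are disjoint, so the changes do not interfere. Now every
edge is satisfied.
\end{proof}

\subsection*{A random coloring of the tree}

Fix a perfect matching of a cubic graph. The components formed by the remaining
edges are called \emph{lines}; orient each of them consistently. This is the
structure behind Kotzig's decomposition into paths of length three~\cite{Kot},
and it is also used in~\cite{KKK}. Write $v^+$, $v^-$ and $v^*$ for the
successor, the predecessor and the matching partner of~$v$. We fix such a
structure on $T$ too. It looks the same from every vertex.

Split the colors into two \emph{shades}, $A=\{1,2\}$ and $B=\{3,4\}$, which we
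identify with the elements of $\mathbb Z_2$. A state at $v$ is \emph{standard}
if $vv^+$ and $vv^*$ have different shades. In that case $v^-v$ and $v$ have
different shades as well. Let $y(v)$ and $z(v)$ be the shades that the state
gives to $vv^+$ and $v^-v$. The pair $(y(v),z(v))$ is the \emph{pattern} at~$v$.
We call $v$ \emph{straight} if $y(v)=z(v)$, and \emph{turning} otherwise.
When $y(v)=A$, the shades are as follows.
\[
\begin{array}{l|cccc}
 & v^-v & vv^+ & vv^* & v\\ \hline
\text{straight} & A & A & B & B\\
\text{turning} & B & A & B & A
\end{array}
\]
Given the pattern, the two items of shade $S$ can be colored in two ways. This
choice is the \emph{$S$-setting} at~$v$. So there are 16 standard states.

An edge between standard states is \emph{strictly satisfied} if it is satisfied
and, in the case of a matching edge, its ends have different shades. For the
patterns this requires
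\begin{equation}\label{eq:pat}
\begin{aligned}
&z(v^+)=y(v) &&\text{on the edge } vv^+,\\
&y(v^*)=y(v),\quad z(v^*)=z(v)+1 &&\text{on the edge } vv^*.
\end{aligned}
\end{equation}
In particular, exactly one end of a strictly satisfied matching edge is
straight.

Once \eqref{eq:pat} holds, two conditions remain: the edge must have the same
color at both ends, and ends of equal shade must have different colors. Each
condition concerns one shade $S$, and it makes the $S$-setting at either end
determine the $S$-setting at the other. We call it an \emph{$S$-tie}. A matching
edge carries just one tie, in its own shade. The edge $vv^+$ carries a tie in
its own shade. Since $v^+$ has the other shade, $vv^+$ carries a tie in the other
shade exactly when $v$ is straight.

For $0\le\varepsilon<1$ we define a random labeling of $T$, whose law we
denote by $\mu_\varepsilon$. Declare each edge \emph{cut} with probability
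$\varepsilon$, independently. Give one vertex a uniformly random standard state,
and proceed outwards. A vertex reached by a cut edge gets a uniformly random
standard state. A vertex reached by an uncut edge gets a pattern chosen
uniformly subject to~\eqref{eq:pat}, and then settings chosen uniformly subject
to the ties on that edge.

At each step, the number of available patterns depends only on the edge and on
whether it is cut. The number of available settings depends only on this and on
the patterns. We obtain a second description of the law.

\begin{observation}\label{law}
On a finite subtree, given the cut edges, the patterns form a uniformly random
solution of the equations \eqref{eq:pat} on its uncut edges. Given the patterns
too, the settings form a uniformly random solution of the ties on those edges.
\end{observation}

Thus $\mu_\varepsilon$ does not depend on the starting vertex, and the state at
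each vertex is uniform among the 16 standard states. The law is invariant under
the eight permutations of $[4]$ that preserve the partition $\{A,B\}$.

Under $\mu_0$ we get a total coloring of~$T$. When we move outwards along a line
edge, in either direction, the new vertex is straight with probability $1/2$,
independently of the past. When we move from a straight vertex to its partner,
the partner takes each color of its shade with probability $1/2$.

\subsection*{Its menus}

In a total coloring of $T$ the menus $M_r(w,v)$ increase with~$r$. Their union
$M(w,v)$ consists of the offers that can be reached by finitely many changes in
the branch, with all edges of the branch satisfied. By \eqref{eq:rec},
$M(w,v)=M(w_1,w)\circ M(w_2,w)$.

\begin{lemma}\label{rich}
Under $\mu_0$, almost surely every menu $M(w,v)$ is rich.
\end{lemma}

\begin{proof}
There are countably many branches, so we may discard a null event for each.

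The vertices $v$ and $v^+$ have the same shade exactly when $v$ is straight.
Hence each line splits into finite \emph{runs} of vertices of one shade, and
each run consists of zero or more straight vertices followed by one turning
vertex. An \emph{$S$-block} is a run of shade $S$ together with the next run.
The line edges inside an $S$-block carry $S$-ties, and the two line edges
leaving it do not.

To \emph{flip} an $S$-block is to change the $S$-setting at each of its
vertices. This changes no shade and keeps all line edges satisfied. The only
edges that become unsatisfied are the matching edges of shade $S$ at the block.
These occur at the straight vertices of its first run and at the last vertex of
its second run.

Call a branch $(x^*,x)$ \emph{switchable} if its menu contains the pair obtained
from its offer by exchanging the two colors in the shade of $xx^*$. If a flip
spoils the edge $xx^*$, then switching this branch satisfies it again. When
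$x^*$ is turning, switching does not alter the color of~$x^*$.

\medskip\noindent
{\bf Step 1. A branch $(v,v^*)$ with $v$ turning is switchable.}
Let $S$ be the shade of $vv^*$. Then $v$ is the last vertex of an $S$-block.
Flip this block. It remains to switch the branches $(x^*,x)$ for the straight
vertices $x$ of its first run. Their roots are turning, so we treat them in the
same way. The number of these branches is $j$ with probability $2^{-j-1}$,
independently on different lines. This is a Galton--Watson process with mean
one and positive variance, so almost surely it is finite.

\medskip\noindent
{\bf Step 2. A branch $(u,u^*)$ with $u$ straight is switchable.}
Let $h$ be the probability that it is not, given the state at~$u^*$. The eight
color symmetries act transitively on the eight turning states, so $h$ does not
depend on that state. Name the colors so that $u$ has shade $B$ and $uu^+$ has
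color~1. We describe two ways of switching the branch.

The first is to flip the $B$-block of~$u$. By Step~1, this succeeds provided
that $(x^*,x)$ is switchable, where $x$ is the last vertex of the block. Note
that $x$ is turning and $x^*$ is straight.

For the second, let $w_1,\dots,w_6$ be the vertices following $u$ on its line.
Let $F$ be the event that $w_1,\dots,w_5$ are straight and that
$w_1^*,w_2^*,w_4^*,w_5^*$ have colors $1,2,1,2$, respectively. Its probability
is $2^{-9}$. On $F$, the edge $w_5w_6$ has color 2, the vertex $w_6$ has shade
$B$, and $w_3^*$ has shade~$A$. Assign the following new states.
\[
\begin{array}{l|ccccc}
 & w_1&w_2&w_3&w_4&w_5\\ \hline
\text{incoming edge} &1&3&2&1&3\\
\text{vertex} &2&1&3&2&1\\
\text{outgoing edge} &3&2&1&3&2\\
\text{matching edge} &4&4&4&4&4
\end{array}
\]
Also change the $B$-setting at $u$ and at the earlier vertices of its run. All
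line edges are now satisfied, and each changed vertex differs in color from its
partner. Apart from $uu^*$, the matching edges that have changed color lead to
branches with turning roots, and these can be switched by Step~1. So $(u,u^*)$
is switchable on~$F$.

Condition on the states along the line of $u$ and at the partners of its
straight vertices. This determines $F$ and $x$, and the branch $(x^*,x)$ still
fails to be switchable with probability~$h$. Hence $h\le(1-2^{-9})h$, and $h=0$.

\medskip\noindent
{\bf Step 3. Every menu contains all pairs with the same shades as its offer.}
Such a pair is obtained by changing one or both settings at the root. Flip the
corresponding blocks through the root, as far as they lie in the branch. The two
flips spoil different matching edges. Switch the branches beyond those edges
that lie in our branch, using Steps 1 and~2.

\medskip\noindent
{\bf Step 4. Changing the shades.}
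For shades $X,Y$, let $XY$ denote the set of pairs $(e,c)$ of distinct colors
with $e\in X$ and $c\in Y$. Directly from the definition of $\circ$,
\begin{equation}\label{eq:rules}
AX\circ BA\supseteq AB,\qquad AX\circ AY\supseteq BB
\end{equation}
for all $X,Y$, and the same holds with $A$ and $B$ exchanged. Call a menu
\emph{good} if it contains $AB\cup BA$, and \emph{open} if it contains $AX\cup BY$
for some $X,Y$. Good menus are rich. By \eqref{eq:rules}, the menu $AB\circ BA$ is
good, and so is the product of a good menu and an open one.

Write $M^+(w)$, $M^-(w)$, $M^*(w)$ for $M(w,w^+)$, $M(w,w^-)$, $M(w,w^*)$. Then
\begin{align*}
M^-(w)&=M^-(w^+)\circ M^*(w^*),\\
M^+(w)&=M^+(w^-)\circ M^*(w^*),\\
M^*(w)&=M^-(w^+)\circ M^+(w^-).
\end{align*}
We prove three implications, using Step~3 and \eqref{eq:rules} throughout.
Superscripts on vertices are read from left to right. In each case we may assume
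$y(w)=y(w^*)=A$, so that $M^-(w^+)$ and $M^-(w^{*+})$ contain $AB$.

\smallskip
(i) \emph{If $w$ is straight, then $M^-(w)$ is good.} Indeed, $w^*$ is turning,
so $M^*(w^*)\supseteq BA$ and $M^-(w)\supseteq AB\circ BA$.

\smallskip
(ii) \emph{If $M^+(w^{*-})$ is open, then $M^-(w)$ is good.} Here
$M^*(w^*)\supseteq AB\circ BY\supseteq BA$ for some $Y$, and we conclude as in~(i).

\smallskip
(iii) \emph{If $M^-(w^{*+})$ is good, then $M^+(w)$ is open.} By Step~3, $M^+(w)$
contains $AA$ or $AB$. If $w$ is straight, then $w^*$ is turning, and for some
$X,Y$ we get
\[
M^*(w^*)\supseteq BA\circ BX\supseteq AA,\qquad
M^+(w)\supseteq AY\circ AA\supseteq BB.
\]
If $w$ is turning, then $w^*$ is straight, and for some $X,Y$ we get
\[
M^*(w^*)\supseteq BA\circ AX\supseteq AB,\qquad
M^+(w)\supseteq BY\circ AB\supseteq BA.
\]

Put $w'=w^{*-*+}$. By (ii), and (iii) applied to $w^{*-}$, the menu $M^-(w)$ is
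good whenever $M^-(w')$ is. The vertices $w',w'',\dots$ lie along a ray from $w$,
and each is reached by a line edge. So almost surely one of them is straight,
and (i) shows that $M^-(w)$ is good. This holds for every~$w$. By (iii), every
$M^+(w)$ is open. The recursions now show that every $M^*(w)$ is good, and then
that every $M^+(w)$ is good.
\end{proof}

The recursion turns this qualitative statement into a very strong bound. Let
$p_r$ be the largest $\mu_0$-probability that $M_r(w,v)$ is not rich given the
state at $w$, the maximum being over the 16 states and the three neighbors~$v$.

\begin{lemma}\label{tail}
For every constant $K$ we have $p_r\le2^{-Kr}$ for all large~$r$.
\end{lemma}

\begin{proof}
If $M$ is rich, then $M\circ N$ consists of all pairs $(e,c)$ of distinct colors
for which some $(f,b)\in N$ has $f\notin\{e,c\}$ and $b\ne c$. In particular, the
product of two rich menus is rich.

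Now take any nonempty menu, say one containing $(1,2)$, and multiply it by three
rich menus in turn. The first product contains $(2,3)$, $(2,4)$, $(3,4)$ and
$(4,3)$. The second contains all pairs except possibly $(2,3)$ and $(2,4)$. The
third contains every pair $(e,c)$, since we can take $f\notin\{e,c,2\}$.

It follows that $M_{r+3}(w,v)$ is rich unless at least two of the eight branches
rooted at depth three have a menu $M_r$ that is not rich. These eight branches
are independent given the states down to depth three. Hence
$p_{r+3}\le28p_r^2$. By Lemma~\ref{rich} we have $p_r\to0$, and so $p_r$ decays
doubly exponentially.
\end{proof}

\begin{remark}\label{frozen}
Lemma~\ref{rich} fails for some total colorings of~$T$. Color a branch so that
each vertex has a child whose color equals that of the edge to its parent. Then
\eqref{eq:rec} shows that $M_r$ is a singleton for every~$r$. This is why we
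cannot work with the worst menus, as is done in~\cite{DS}.
\end{remark}

\section{Avoiding Crowds}\label{sec:sparse}

In this section we prove Proposition~\ref{sparse}. We show that crowds are
unlikely under $\mu_\varepsilon$, that $\mu_\varepsilon$ can be sampled by reading
few random variables, and that all crowds can therefore be avoided in a finite
graph. Counting connected sets with many well-separated bad vertices is an idea
of Beck~\cite{Beck}.

Recall that $d=6r+8$. By Lemma~\ref{tail} we can fix $r\ge2$, and then
$\varepsilon>0$, such that
\[
3p_r+3\cdot2^{r+1}\varepsilon\le2^{-16d-4}.
\]
A ball of radius $r+1$ has fewer than $3\cdot2^{r+1}$ edges. If none of them is
cut, its states are distributed as under~$\mu_0$. So a given vertex is $r$-bad
with $\mu_\varepsilon$-probability at most $2^{-16d-4}$. Below, $k$ tends to
infinity and implied constants may depend on $r$ and~$\varepsilon$.

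\begin{lemma}\label{crowd}
Under $\mu_\varepsilon$, a given vertex $v$ lies in an $(r,k)$-crowd with
probability at most $2^{-7kd}$.
\end{lemma}

\begin{proof}
Root $T$ at $v$, and fix $k$ vertices at pairwise distance more than $2r+2$.
Their balls of radius $r+1$ are disjoint. Call the vertex of a ball nearest to
$v$ its \emph{top}, and order the balls by the distance of their tops from~$v$.

Each ball consists of its top and some descendants of the top, while earlier
balls contain no such descendant. So, given the state at its top, a ball is
independent of the earlier balls. Each of the 16 states has probability $1/16$,
so conditioning on the state at the top multiplies probabilities by at most~16.
Therefore all $k$ vertices are $r$-bad with probability at most $2^{-16kd}$.

At most $9^{2kd}$ connected sets of size at most $2kd$ contain $v$, as each is
traced by a closed walk of length less than $4kd$. Each such set has at most
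$2^{2kd}$ subsets. The lemma follows because $18^2<2^9$.
\end{proof}

Next we sample $\mu_\varepsilon$ from independent variables. Each edge has a
variable saying whether it is cut. Each vertex $v$ has a variable made of four
fair bits, one each for $y(v)$, $z(v)$ and the two settings. Fix an arbitrary
linear order on the unknowns $y(v),z(v)$.

\emph{Patterns.} Each unknown occurs in exactly two of the equations
\eqref{eq:pat}, one on a line edge and one on a matching edge. The equations thus
link the unknowns into \emph{chains}, which follow paths of $T$ that alternate
between the two kinds of edges. Dropping the equations on cut edges breaks the
chains into pieces that are almost surely finite. In each piece, give the first
unknown the value of its own bit, and solve for the others. A piece meets any
subtree in a connected set. So the cuts and patterns have the joint law in
Observation~\ref{law}.

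\emph{Settings.} For each vertex $v$ and shade $S$, draw an arrow from $(v,S)$
\[
\begin{array}{ll}
\text{to } (v^*,S) &\text{if $v$ is turning and $vv^*$ has shade $S$,}\\
\text{to } (v^+,S) &\text{otherwise.}
\end{array}
\]
By the description following \eqref{eq:pat}, the arrows along uncut edges
correspond bijectively to the ties on those edges. If the arrow from $(v,S)$
runs along a cut edge, let the bit of $v$ decide the $S$-setting at~$v$.
Otherwise determine this setting from the one at the head of the arrow.

A walk that follows arrows along uncut edges never backtracks, because a step
along a matching edge ends at a straight vertex. Each of its steps is decided
by the pattern at the current vertex. Generating the cuts and patterns outwards
from its start, we see that it crosses at least $j$ edges with probability
$(1-\varepsilon)^j$. So almost surely all settings are defined.

Two settings are derived from the same bit exactly when a path of ties on uncut
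edges joins them. If both belong to a subtree, then that path stays in the
subtree. By Observation~\ref{law}, the cuts and states have the joint law that
defines $\mu_\varepsilon$, whichever linear order was chosen.

We need the following standard form of the Local Lemma of Erd\H os and
Lov\'asz~\cite{EL}; see~\cite[Chapter~19]{MR}.

\begin{lemma}\label{LLL}
Consider finitely many events, each determined by a specified nonempty subset of
a family of independent random variables. Suppose that for each event, the
probabilities of the events sharing a variable with it (itself included) sum to
at most $1/4$. Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{sparse}]
Fix a perfect matching of $G$, orient the lines, order the unknowns, and
introduce the same variables as on~$T$. To \emph{read} a vertex means to look at
its variable and those of its three edges. Put $R=2kd+r+1$.

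The \emph{test} at a vertex $v$ computes the states of all vertices within
distance $R$ of $v$ by the rules above. It treats these vertices in a fixed order
of the words in $+,-,*$ that lead to them from~$v$. To find a setting, it follows
arrows until it meets a cut edge. To find the pattern at each vertex on the way,
it follows the two chains in both directions until it meets cut edges.

The test aborts if a walk along arrows crosses $k^2$ edges, or if a walk along a
chain crosses $k^3$ edges. It \emph{fails} if it aborts or finds that $v$ lies in
an $(r,k)$-crowd. It reads at most $Q$ vertices, where
\[
Q=O\bigl(2^{2kd}k^5\bigr),
\]
and all of them are within distance $R+k^2+k^3$ of~$v$.

Assume that the girth exceeds $2(R+k^2+k^3+2)$. Then the test runs as it would
on~$T$. On $T$, its outcome and the set of words it reads are functions of the
cuts and the states, whose law does not depend on the linear order. Hence the
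failure probability $P$ is the same for all~$v$. For each word $\gamma$ without
backtracking, so is the probability $q_\gamma$ that the test fails and reads the
vertex at~$\gamma$. Lemma~\ref{crowd} and a union bound over the walks give
\[
P\le2^{-7kd}+O(2^{R})(1-\varepsilon)^{k^2}+O(2^{R+k^2})(1-\varepsilon)^{k^3}.
\]
So $Q^2P\to0$, and we fix $k\ge2$ with $32Q^2P\le1$.

Every word acts on $V(G)$ as a permutation. Therefore, for each vertex $x$,
\begin{equation}\label{eq:load}
\sum_{v\in V(G)}\Pr(\text{the test at $v$ fails and reads $x$})
\le\sum_\gamma q_\gamma\le QP.
\end{equation}
Split the failure of each test into disjoint events, according to the variables
it reads and their values. Each of these events prescribes the values of at most
$4Q$ variables and depends on no others. By \eqref{eq:load}, the events involving
any one variable have total probability at most $2QP$, where the factor 2 accounts
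for the two ends of an edge. As $4Q\cdot2QP\le1/4$, Lemma~\ref{LLL} gives values
of the variables for which no test fails.

For these values every vertex receives a state, and that state does not depend
on which test computes it. No vertex lies in an $(r,k)$-crowd of the resulting
labeling.
\end{proof}

\end{document}
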